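# Torsion in linearized Legendrian contact homology forces rank in degree zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgeois and Connolly conjectured that duality is the only constraint on the integral linearized contact homology of a Legendrian knot in $\mathbb R^3$. We prove a second constraint: if the degree zero group is finite, then there is no torsion in any degree. The conjecture therefore fails for every nonzero torsion module. We obtain the exact geography when the degree zero rank vanishes, and when the torsion is a sum of cyclic groups of the same order.

## 1. Introduction

Throughout, $\Lambda$ is a Legendrian knot of rotation number zero in standard contact $\mathbb R^3$, and augmentations are $\mathbb Z$-graded. For a graded module put $\overline M_k=M_{-k}$ and $M[s]_k=M_{k+s}$. For finitely generated graded abelian groups $F$ (free) and $T$ (torsion), put
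$$M(F,T)=\mathbb Z[-1]\oplus F\oplus\overline F\oplus T\oplus\overline T[1].$$
Call a graded group *realizable* if it is the linearized contact homology $LCH^\varepsilon(\Lambda)$ for some $\Lambda$ and some $\mathbb Z$-valued augmentation $\varepsilon$.

**Previous results.** Over any field, the numbers $\ell_k=\dim LCH_k^\varepsilon(\Lambda)$ satisfy Sabloff duality ([Sab], [EES]; see [LN, §2.1] for this form):
$$\ell_1=\ell_{-1}+1,\qquad \ell_k=\ell_{-k}\quad(k\ge2).\tag{1}$$
Over $\mathbb Z/2$, Melvin and Shrestha [MS] realized every Poincaré polynomial of the form $t+p(t)+p(t^{-1})$, where $p$ has nonnegative integer coefficients. Lipshitz and Ng [LN] found the first knots with torsion over $\mathbb Z$.

The strongest integral result is due to Bourgeois and Connolly [BC, Theorem 1.1]:

* Every realizable group has the form $M(F,T)$.
* For each $T$ there is $d\ge0$ such that $M(F,T)\oplus\mathbb Z^{2d}[0]$ is realizable for all $F$.

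Their construction [BC, §3.4] works with a given $d$ whenever $T$ is a sum of $d$ graded modules, the $i$-th free over some $\mathbb Z/n_i$. They conjecture that one can always take $d=0$.

**New results.**

**Theorem A.** *Let $\varepsilon$ be a $\mathbb Z$-valued augmentation of $\Lambda$. If $LCH_0^\varepsilon(\Lambda)$ is finite, then $LCH_k^\varepsilon(\Lambda)$ is free for every $k$.*

**Theorem B.**

1. *If $F_0=0$, then $M(F,T)$ is realizable if and only if $T=0$. In particular, $d=0$ is impossible for every $T\ne0$.*
2. *If $T\neq0$ is a free graded $\mathbb Z/n$-module, then $M(F,T)$ is realizable if and only if $F_0\ne0$. For such $T$ the optimal value of $d$ is $1$.*

The existence statements in Theorem B come from [BC], and the obstructions are new. We do not determine the optimal $d\geq 1$ for other $T$.

Theorem A is the case $R=\mathbb Z$ of the following.

**Theorem C.** *Let $R$ be a noetherian domain and $\varepsilon$ an $R$-valued augmentation with $LCH_0^\varepsilon(\Lambda)\otimes\operatorname{Frac}R=0$. Then, in each degree, the linearized differential has the same rank over all residue fields of $R$, and every $LCH_k^\varepsilon(\Lambda)$ is projective.*

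**Corollary D.** *For a given $\Lambda$, the set of Poincaré polynomials $\sum\ell_kt^k$ with $\ell_0=0$ is the same over every field.*

Theorem C is analogous to Crawley-Boevey's theorem on rigid integral representations of quivers [CB].

**Idea of the proof.** We show that every cocycle modulo $p$ lifts to characteristic zero. A basis of cocycles defines a triangular matrix representation of the Chekanov–Eliashberg algebra. It lies in a stratum, indexed by a normal ruling of a parallel copy of $\Lambda$, which is smooth over $\mathbb Z$. A general lift inside the stratum no longer comes from cocycles. For an extremal choice of basis, however, the lifts that do are cut out by so few equations that Krull's height theorem produces one in characteristic zero.

## 2. The algebra of a plat front

By invariance [Che, ENS] we may assume that the front is a plat: $m$ left cusps, then crossings $b_1,\dots,b_n$ with $n\ge1$, then $m$ right cusps. On each vertical line number the strands $1,\dots,2m$ from the top. Fix a Maslov potential $\mu$. The degree of a crossing is the potential of its descending strand minus that of its ascending strand. Right cusps have degree $1$.

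Let $\mathcal B=\mathbb Z\langle b_1,\dots,b_n\rangle$. Write $E_{pq}$ for matrix units. Let $P_s(\zeta)$ be the identity matrix with the block in rows and columns $s,s+1$ replaced by $\left(\begin{smallmatrix}\zeta&1\\1&0\end{smallmatrix}\right)$. Put $\Delta_0=\sum_pE_{2p-1,2p}$. If $b_j$ involves strands $s,s+1$, then
$$\partial b_j=(\Delta_{j-1})_{s,s+1},\qquad \Delta_j=P_s\big((-1)^{|b_j|}b_j\big)^{-1}\big(\Delta_{j-1}-\partial b_j\,E_{s,s+1}\big)P_s(b_j).\tag{2}$$
For the right cusp $c$ joining strands $2p-1,2p$, put $\omega_c=(\Delta_n)_{2p-1,2p}$ and $\sigma_c=(-1)^{\mu(2p)}$. Then $\partial c=1+\omega_c$, except that $\partial c=t+\omega_c$ at the cusp carrying the base point.

This is the differential of [Ng], with the signs used in [LN, BC]. Indeed, $(\Delta_j)_{pq}$ counts the half-disks to the left of the vertical segment from strand $p$ to strand $q$ just after $b_j$.

Fix an $R$-valued augmentation $\varepsilon$, with linearized complex $(C,\partial^\varepsilon)$. Each $\varepsilon(\omega_c)$ is a unit. A *$k$-cochain* over an $R$-algebra $R'$ is an $R'$-valued function $x$ on the crossings, supported in degree $k$. We extend it to $\mathcal B$ by $x(\psi\psi')=x(\psi)\varepsilon(\psi')+\varepsilon(\psi)x(\psi')$. Define
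$$Z^k(R')=\{x: x(\partial b_j)=0\ \forall j\},\qquad \mathring Z^k(R')=\{x\in Z^k(R'):x(\omega_c)=0\ \forall c\}.$$
Elements of $Z^k$ are called *cocycles*. The two modules coincide for $k\ne0$. Cusps occur in no differential, so over a field
$$\dim\mathring Z^k=\#\{j:|b_j|=k\}-\operatorname{rank}(\partial^\varepsilon:C_{k+1}\to C_k).\tag{3}$$

For cochains $y,x$, define a linear function $y\cdot x$ on $\mathcal B$ as follows. On a word, sum over all pairs of letters, applying $y$ to the first of the pair, $x$ to the second, and $\varepsilon$ to all other letters.

The next lemma is a form of Sabloff's fundamental class.

**Lemma 1.** *There is an $R$-linear combination $b$ of degree $1$ crossings such that every cochain vanishes on*
$$\Omega=\sum_c\sigma_c\,\varepsilon(\omega_c)^{-1}\omega_c+\partial b.$$

*Proof.* Let $M$ be the quotient of $C_0$ by the linearized boundaries of the degree $1$ crossings. Define a ring map $\rho$ from $\mathcal B$ to the square-zero extension $R\oplus M$ by $\rho(b_j)=\varepsilon(b_j)+[b_j]$ in degree $0$, and by zero in other degrees. Then $\rho(\partial b_j)=0$ for all $j$.

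By (2), the based complex $\rho(\Delta_n)$ is obtained from the acyclic complex $\Delta_0$ by elementary changes and reorderings of the basis. Its Reidemeister torsion is therefore $\pm1$. Filtering it by right cusps gives $\prod_c\rho(\omega_c)^{\sigma_c}=\pm1$. The $M$-component of this identity says that the linear part of $\sum_c\sigma_c\varepsilon(\omega_c)^{-1}\omega_c$ vanishes in $M$, which is the claim. ∎

We write $\langle y,x\rangle=(y\cdot x)(\Omega)$.

## 3. Flagged representations and rulings

This section gives an integral, matrix-valued version of the ruling decomposition of Henry and Rutherford [HR]. The relation between representations and parallel copies goes back to Ng and Rutherford [NR].

### 3.1. Normal forms

Let $D$ be a strictly upper triangular differential of degree $-1$ on a graded free module with an ordered homogeneous basis. Matrices act on row vectors. We say that $D$ has *type* $\pi$, a perfect matching of the basis, if
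$$D=g^{-1}D^\circ g,\qquad D^\circ=\sum_{\{p<q\}\in\pi}\beta_{pq}E_{pq},$$
where $g$ is upper unitriangular and degree preserving, and the $\beta_{pq}$ are units.

On an interval of the basis, the principal submatrix of $D$ is then conjugate to that of $D^\circ$. Its rank is the number of pairs inside the interval, so these ranks determine $\pi$. The *Bruhat numbers* $\beta_{pq}$ (the name is from [PT]) are also unique: compare the $(p,q)$ entries in an equation $gD^\circ_1=D^\circ_2g$.

**Lemma 2** (cf. [Bar]). *Over a field, every acyclic $D$ has a type. Suppose that a subset of the basis spans a subcomplex and is a union of pairs of the type. Then $D$ has the same type as the direct sum of the subcomplex and the quotient.*

*Proof.* Choose $D_{pq}\neq0$ with $q-p$ minimal. Replace $e_q$ by $e_pD/D_{pq}$, and replace $e_{p'}$ by $e_{p'}-(D_{p'q}/D_{pq})e_p$ for $p'<p$. These changes are unitriangular. Since $D^2=0$, they split off the pair $\{p,q\}$. Now induct. Under the second hypothesis each step preserves the subcomplex, so we obtain normal forms for the subcomplex and the quotient at the same time. ∎

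A matrix $A$ over a ring has *constant rank* if invertible row and column operations bring it to the form $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Then $A=AGA$ for some $G$. Hence, for an ideal $J$, a row vector $\mathbf v$ and a column vector $\mathbf v'$,
$$\mathbf vA\equiv0\ \text{ and }\ A\mathbf v'\equiv0\pmod J\quad\Longrightarrow\quad\mathbf vA\mathbf v'\in J^2.\tag{4}$$

### 3.2. Slices and windows

Fix integers $\nu_0,\dots,\nu_h$ and put $N=h+1$. A *flagged representation* over a commutative ring $R$ is a ring map $\rho:\mathcal B\to\operatorname{Mat}_N(R)$ such that:

* $\rho(b_j)_{il}=0$ unless $|b_j|=\nu_l-\nu_i$;
* $\rho(\partial b_j)=0$ for all $j$;
* every $\rho(\omega_c)$ is upper triangular and invertible.

Replace each strand $p$ by parallel copies $(p,0),\dots,(p,h)$, listed from the top, with potentials $\mu(p)+\nu_i$. Let $D_j$ be $\rho(\Delta_j)$ with row $(p,i)$ multiplied by $(-1)^{\nu_i}$. Then (2) becomes
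$$D_j=P_s(\rho(b_j))^{-1}D_{j-1}P_s(\rho(b_j)).$$
In particular, each $D_j$ is an acyclic differential.

The crossing $b_j$ becomes $N^2$ *small crossings* $(b_j,i,l)$, where copy $i$ of the descending strand crosses copy $l$ of the ascending strand. Order them by decreasing $i$, and then by increasing $l$. The small crossing $(b_j,i,l)$ has degree $|b_j|+\nu_i-\nu_l$, and we give it the *label* $\zeta=\rho(b_j)_{il}$. The block matrix $P_s(\rho(b_j))$ is the product of the elementary matrices $P(\zeta)$ of these small crossings.

A *slice* is a vertical line between the left and right cusps that avoids the small crossings. Conjugating $D_0$ successively by the $P(\zeta)$ puts a differential on every slice. The entry between the two crossing strands just before $(b_j,i,l)$ is $\pm\rho(\partial b_j)_{il}$. So the equations $\rho(\partial b_j)=0$ say exactly that all slice differentials are strictly upper triangular.

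Let $\mathcal P_j$ be the set of pairs $(p,i)$ just after $b_j$. Order it lexicographically, except that $(s,i)$ and $(s+1,l)$ are declared incomparable. A *window* is a convex subset $S$ of some $\mathcal P_j$. We write $D[S]$ for the principal submatrix of $D_j$ on $S$, and $S_l=\{p:(p,l)\in S\}$.

Consider the slices from just before $b_j$ to just after it, and index bases by strands rather than by heights. In each such slice the height order is a linear extension of $\mathcal P_j$. The slice differential is conjugate to $D_j$ by a matrix that is unitriangular for this order, namely the product of the shears at the remaining small crossings. We use two facts.

* **(W1)** Every interval of a slice is a window. Every window is an interval of some slice, unless it lies in the two crossing strands, in which case $D[S]=0$.
* **(W2)** If $f$ is a weakly increasing map between two sets of copies and $S$ is a window, then $S'_l=S_{f(l)}$ defines a window $S'$, the *pullback* of $S$.

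For (W1), note that the orders occurring in these slices include all those of the following form: an initial part of the descending copies, then all ascending copies, then the remaining descending copies. So every upward closed subset of $\mathcal P_j$ is a final segment in some slice. A window not contained in the crossing strands is the difference of two such subsets, one of which is a final segment in all these slices. Fact (W2) holds because preimages of convex sets under monotone maps are convex.

We say that $\rho$ *has a type* if every slice differential has one. Its type is the resulting sequence of matchings. The discussion above gives the following.

* If $\rho$ has a type, then every $D[S]$ has constant rank.
* Over a field, $\rho$ always has a type. The type and the ranks of the $D[S]$ determine each other.
* A direct sum of representations that have types has a type, because deleting copies from a slice gives a slice.
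* Let $g\in GL_N(R)$ be upper triangular and degree preserving. Replacing $\rho$ by $g^{-1}\rho g$ preserves the type. It multiplies the Bruhat number of a pair with upper end on copy $i$ and lower end on copy $l$ by $g_{ll}/g_{ii}$.

### 3.3. The strata

Two pairs $\{p<q\}$ and $\{p'<q'\}$ are *interlaced* if $p<p'<q<q'$ or $p'<p<q'<q$. A *ruling* $\pi$ is a sequence of matchings, one for each slice, with the following properties.

The first and last matchings pair $(2p-1,i)$ with $(2p,i)$. The two strands entering a small crossing are never paired with each other. At each small crossing one of three things happens to the two pairs involved:

* *return*: they are interlaced before the crossing, and the matching follows the strands;
* *departure*: they are not interlaced before the crossing, and the matching follows the strands;
* *switch*: they are not interlaced, the crossing has degree $0$, and the matching of heights is unchanged.

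Following a pair from left to right traces out an *eye*. Let $\Gamma_\pi$ be the graph whose vertices are the $Nm$ eyes and whose edges are the switches. Let $\operatorname{sw}(\pi)$ be the number of switches. Put
$$\mathcal O_\pi=\mathbb Z[u_e^{\pm1},v_f],$$
with one variable $u_e$ for each switch and one variable $v_f$ for each return of degree $0$. Let $\dim\pi$ be the number of variables.

**Proposition 3.** *The type of a flagged representation over a field is a ruling. For each ruling $\pi$ there is a flagged representation of type $\pi$ over $\mathcal O_\pi$ with the following properties.*

1. *Every flagged representation of type $\pi$ over a domain is a specialization of it, in a unique way.*
2. *The label at a degree $0$ return $f$ is $v_f$. The label at a switch $e$ is $u_e$ plus a function of earlier variables.*
3. *Assign to an eye in a slice the unit $\beta_{pq}^{(-1)^{\mu(q)}}$, where $\{p<q\}$ is its pair and $\mu(q)$ is the potential of its lower strand. This unit starts at $\pm1$ and changes only at switches. At a switch $e$ it is multiplied by $\pm u_e$ for one of the two eyes and by $\pm u_e^{-1}$ for the other.*

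*The Bruhat numbers in the last slice are the entries $\pm\rho(\omega_c)_{ii}$.*

*Proof.* Proceed from left to right. Suppose $D=g^{-1}D^\circ g$ just before a small crossing at heights $s,s+1$ with label $\zeta$. The entry $D_{s,s+1}$ vanishes exactly when $s,s+1$ are not paired. Assume this.

We have $gP_s(\zeta)=P_s(u)g'$ with $g'$ unitriangular and $u=\zeta+g_{s,s+1}$. So the next differential is unitriangularly conjugate to $P_s(u)^{-1}D^\circ P_s(u)$. If $u=0$, the matching and the Bruhat numbers follow the strands. This is automatic at crossings of nonzero degree, so consider a crossing of degree $0$.

*Interlaced pairs.* For every $\lambda$ there is a degree preserving unitriangular $\gamma$ that commutes with $D^\circ$ and has $\gamma_{s,s+1}=\lambda$. If $s$ is an upper end and $s+1$ a lower end, take $1+\lambda E_{s,s+1}$. Otherwise the partners $p,q$ of $s,s+1$ satisfy $p<q$, and $1+\lambda E_{s,s+1}+\lambda'E_{pq}$ works for a suitable $\lambda'$. Taking $\lambda=-u$ reduces to the case $u=0$. Thus every label gives a return.

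*Non-interlaced pairs.* The value $u=0$ gives a departure. Suppose $u$ is a unit, and put $\tau=P_s(0)$. Apply the preceding construction to $\tau D^\circ\tau$ with $\lambda=-u^{-1}$. Then $\tau\gamma\tau$ commutes with $D^\circ$. The matrix $\tau\gamma\tau P_s(u)$ is upper triangular, with diagonal entries $u,-u^{-1}$ at $s,s+1$ and $1$ elsewhere. So we get a switch, and the Bruhat numbers change as in statement 3.

At a right cusp, unitriangular conjugation multiplies the block between its two strands on both sides by unitriangular matrices. So the last matching is the required one exactly when all $\rho(\omega_c)$ are upper triangular and invertible. Their diagonal entries are then the Bruhat numbers, up to sign.

This proves the first assertion. Given $\pi$, choose $\zeta=v_f$ at degree $0$ returns, $u=0$ at departures and $u=u_e$ at switches. This defines the representation over $\mathcal O_\pi$.

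Finally, consider a representation of type $\pi$ over a domain. At a departure $u$ vanishes in the fraction field. At a switch $u$ is nonzero in every residue field, so it is a unit. Statement 1 follows by induction. ∎

The next count is essentially [NS, Lemma 5]. Put $w(e)=(-1)^e$ for $e\ge0$ and $w(e)=(-1)^{e+1}$ for $e<0$. Then $w(e-1)=w(-e)$ for all $e$, and $w(-e)=-w(e)$ for $e\neq0$. Let $\chi(k)=\sum_jw(|b_j|-k)$.

**Lemma 4.** $\ 2\dim\pi=\operatorname{sw}(\pi)+\sum_{i,l}\chi(\nu_l-\nu_i).$

*Proof.* In each slice, sum $w(\mu(p')-\mu(p))$ over the interlaced couples of pairs, where $p<p'$ are the two upper ends. This sum is the same in the first and last slices.

A switch does not change the sum. A return of degree $e$ subtracts $w(-e)$ or $w(e-1)$, and these are equal. A departure of degree $e$ is the reverse of a return of degree $-e$, so it adds $w(e)$. Thus each small crossing of degree $e$ contributes $w(e)$, with a correction of $-1$ at a switch and $-2$ at a degree $0$ return. The contributions sum to zero, which gives the formula. ∎

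### 3.4. Blocks

Join two copies if some matching of $\pi$ pairs a strand of one with a strand of the other. The resulting equivalence classes of copies are the *blocks* of $\pi$. Let $\operatorname{bl}(\pi)$ be their number.

An eye meets only one block, and the two eyes at a switch meet the same block. When we travel along one copy of the knot, we change eyes only at switches. So the blocks correspond to the components of $\Gamma_\pi$.

Take a disk for each eye and attach a band for each switch. This is the ruling surface [Kál], and its boundary consists of the $N$ copies. A block of $N'$ copies gives a connected surface with $N'm$ disks and Euler characteristic at most $2-N'$. Summing over blocks,
$$\operatorname{sw}(\pi)\ge N(m-1)+2\big(N-\operatorname{bl}(\pi)\big).\tag{5}$$

**Lemma 5.** *Let $\rho^\circ$ be a flagged representation of type $\pi$ over a domain $R$. Suppose it is the direct sum of its parts on copy $i$ and on the other copies. Consider the flagged representations of type $\pi$ that differ from $\rho^\circ$ only in the off-diagonal entries of column $i$. They are freely and linearly parametrized by the labels at the degree $0$ returns $(b_j,l,i)$, $l\ne i$. The same holds for row $i$ and the returns $(b_j,i,l)$.*

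*In particular, if $R$ is local, every such modification of $\rho^\circ$ over the residue field lifts to one over $R$.*

*Proof.* The set $\{i\}$ is a block. Conjugate the universal representation by the diagonal matrix with an indeterminate $\lambda$ in place $i$ and $1$ elsewhere. This preserves the type and all Bruhat numbers, so it fixes every $u_e$. It multiplies the first family of return variables by $\lambda$, the second by $\lambda^{-1}$, and fixes the rest.

By Proposition 3(1), the entries of the universal representation are homogeneous for the resulting grading of $\mathcal O_\pi$. Off-diagonal entries have weight $1$ in column $i$ and weight $-1$ in row $i$. All other entries have weight $0$.

Set the weight $-1$ variables to zero and give the weight $0$ variables their values at $\rho^\circ$. Then the entries of weights $0$ and $-1$ agree with $\rho^\circ$, and those of weight $1$ are linear in the weight $1$ variables. Conversely, a modification as in the statement has zero weight $-1$ variables. Setting its weight $1$ variables to zero gives $\rho^\circ$, so it arises in this way. Rows are treated symmetrically. ∎

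## 4. The ruling of $\varepsilon$ is a tree

An augmentation restricts to a flagged representation with $N=1$.

**Lemma 6.** *Let $\varepsilon$ be an augmentation over a field with $\ell_0=0$. Let $\pi^\varepsilon$ be its type and $z=\dim\pi^\varepsilon$. Then $\Gamma_{\pi^\varepsilon}$ is a tree, and*
$$\chi(0)=2z-(m-1),\qquad \dim\mathring Z^0=z-(m-1).$$

*Proof.* Let $r_k$ be the rank of $\partial^\varepsilon$ on $C_k$, so $\dim C_k=\ell_k+r_k+r_{k+1}$. Multiply by $w(k)$ and sum over $k$. By (1) we get $\chi(0)-m=-1+2r_0$. Lemma 4 then gives
$$2z=\operatorname{sw}(\pi^\varepsilon)+2r_0+m-1.$$
Also $\dim\mathring Z^0=r_0$, by (3).

Differentiate the universal representation at $\varepsilon$. By Proposition 3(2) this gives a $z$-dimensional subspace of $Z^0$. By Proposition 3(3), the functionals $x\mapsto x(\omega_c)$ on this subspace form, up to scaling, the oriented incidence matrix of the connected graph $\Gamma_{\pi^\varepsilon}$. That matrix has rank $m-1$ over every field.

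Hence $z-(m-1)\le r_0$, that is, $\operatorname{sw}(\pi^\varepsilon)\le m-1$. So the graph is a tree, equality holds, and both formulas follow. ∎

**Standing assumptions, until the end of §7.** $W$ is a discrete valuation ring with uniformizer $\varpi$, fraction field $K$ and algebraically closed residue field $\mathbb F$. The augmentation $\varepsilon$ is $W$-valued, and $LCH^\varepsilon_0\otimes K=0$. We define $\pi^\varepsilon$ and $z$ over $K$.

For each eye, the product of the $u_e^{\pm1}$ over its switches equals $\pm\varepsilon(\omega_c)^{\pm1}\in W^\times$. Removing the leaves of the tree one at a time shows that every $u_e$ lies in $W^\times$. The $v_f$ are labels, so they lie in $W$. Therefore **$\varepsilon$ has type $\pi^\varepsilon$ over $W$**.

The incidence matrix argument now applies over any field to which $W$ maps. It shows that the functionals $x(\omega_c)$ have rank at least $m-1$ on $Z^0$. Lemma 1 gives a relation among them. So over each such field
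$$\dim Z^0=\dim\mathring Z^0+(m-1).\tag{6}$$
In particular, $\dim Z^0(K)=z$.

## 5. A lifting criterion

Fix $k\in\mathbb Z$ and take $\nu=(0,k,\dots,k)$. For $\mathbf x=(x_1,\dots,x_h)\in(Z^k)^h$, let $\rho_{\mathbf x}$ be the flagged representation with diagonal entries $\varepsilon$, with $(0,l)$ entry $x_l$, and with all other entries zero.

Work over a field to which $W$ maps. For a window $S\subset\mathcal P_j$, let $H(S_l)$ be the homology of the principal submatrix of $\varepsilon(\Delta_j)$ on $S_l$. For a cocycle $x$ and $l\ge1$, the matrix $x(\Delta_j)$ induces a map $x^{S_0,S_l}:H(S_0)\to H(S_l)$, linear in $x$. The long exact sequence in homology gives
$$\operatorname{rank}_{\rho_{\mathbf x}}D[S]=\operatorname{rank}_{\rho_{\mathbf 0}}D[S]+\operatorname{codim}Q_S(\mathbf x),\qquad Q_S(\mathbf x)=\bigcap_{l\ge1}\ker x_l^{S_0,S_l}\subset H(S_0).\tag{7}$$

For $h=1$, call the type of $\varepsilon\oplus\varepsilon$ *split*. Define
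$$U^+=\Big\{x\in Z^k:\left(\begin{smallmatrix}\varepsilon&x\\0&\varepsilon\end{smallmatrix}\right)\text{ has split type}\Big\},\qquad U^-=\Big\{y\in\mathring Z^{-k}:\left(\begin{smallmatrix}\varepsilon&0\\y&\varepsilon\end{smallmatrix}\right)\text{ has split type}\Big\}.$$
As in (7), an element of $\mathring Z^{-k}$ lies in $U^-$ exactly when it induces the zero map $H(S_1)\to H(S_0)$ for every window.

By Lemma 5, $U^\pm$ are vector spaces whose dimensions $a^\pm$ do not depend on the field. The split ruling has $2(m-1)$ switches and dimension $2z+a^++a^-$. So Lemmas 4 and 6 give
$$2(a^++a^-)=\chi(k)+\chi(-k).\tag{8}$$
Combining Lemmas 4 and 6 with (5) and (8), every ruling on $h+1$ copies satisfies
$$\dim\pi\ \ge\ (1+h^2)z-\tbinom h2(m-1)+h(a^++a^-)+\big(h+1-\operatorname{bl}(\pi)\big).\tag{9}$$

Now fix $\mathbf x\in Z^k(\mathbb F)^h$ and let $\pi$ be the type of $\rho_{\mathbf x}$. Let $(\mathcal O,\mathfrak m)$ be the local ring of $W\otimes\mathcal O_\pi$ at the point $\rho_{\mathbf x}$. It is a domain of dimension $1+\dim\pi$ with residue field $\mathbb F$. On crossings, write the universal representation as
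$$\rho=\varepsilon\cdot\mathrm{Id}+\begin{pmatrix}\alpha_{00}&(\xi_i)\\(\eta_l)&(\alpha_{li})\end{pmatrix},\qquad1\le i,l\le h.$$
Let $J\subset\mathfrak m$ be the ideal generated by the values of all the cochains $\alpha$ and $\eta$. Put
$$\mathcal N=\operatorname{Hom}_{\mathbb F}(J/\mathfrak mJ,\mathbb F),\qquad \mathcal X=\{\mathbf x'\in Z^k(\mathbb F)^h:\rho_{\mathbf x'}\text{ has type }\pi\}.$$
The set $\mathcal X$ is locally closed, since it is defined by rank conditions.

**Lemma 7.** *Suppose $\dim\mathcal N+\dim_{\mathbf x}\mathcal X\le\dim\pi$. Then there are a local domain $R'\supset W$ with residue field $\mathbb F$ and a lift $\tilde{\mathbf x}\in Z^k(R')^h$ of $\mathbf x$ such that $\rho_{\tilde{\mathbf x}}$ has type $\pi$.*

*Proof.* By Nakayama's lemma, $J$ is generated by $\dim\mathcal N$ elements. Krull's theorem gives
$$\dim\mathcal O/J\ge1+\dim\pi-\dim\mathcal N>\dim_{\mathbf x}\mathcal X.$$
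By Proposition 3(1) and (2), the last number equals $\dim\mathcal O/(J,\varpi)$. So $\varpi$ is not nilpotent in $\mathcal O/J$. Choose a prime $\mathfrak q\supset J$ not containing $\varpi$, and take $R'=\mathcal O/\mathfrak q$ and $\tilde x_l=\xi_l$. ∎

We now bound $\mathcal N$. An element $\phi\in\mathcal N$ is determined by the $\mathbb F$-valued cochains $y_l=\phi\eta_l$, $\phi\alpha_{00}$ and $\phi\alpha_{li}$.

**Lemma 8.** *Let $\phi\in\mathcal N$ and $1\le i,l\le h$.*

1. *$y_l\in U^-$.*
2. *$\phi\big(\rho(\Omega)_{li}-\delta_{li}\varepsilon(\Omega)\big)=\langle y_l,x_i\rangle$. In particular, $\langle y_l,x_i\rangle=0$ if $i<l$.*
3. *If $y_1=\dots=y_h=0$, then $\phi\alpha_{00}$ and $\phi\alpha_{li}$ lie in $Z^0$, and $\phi\alpha_{li}\in\mathring Z^0$ if $i<l$.*
4. *If $x_*\in Z^k(\mathbb F)$ and $\rho_{(x_*,\mathbf x)}$ has the same type as $\rho_{(0,\mathbf x)}$, then $\langle y_l,x_*\rangle=0$.*

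*Proof.* Expand $\rho$ on a word. Each entry is a sum over paths of indices whose steps are values of $\alpha$, $\eta$ or $\xi$, the other letters being evaluated by $\varepsilon$. Steps of the first two kinds lie in $J$. A $\xi$-step goes from $0$ to a nonzero index, and $\xi_i\equiv x_i$ modulo $\mathfrak m$. Discarding terms in $\mathfrak mJ$, we get for $\psi\in W\otimes\mathcal B$:
$$\begin{aligned}\phi(\rho(\psi)_{l0})&=y_l(\psi),\\ \phi(\rho(\psi)_{li}-\delta_{li}\varepsilon(\psi))&=(\phi\alpha_{li})(\psi)+(y_l\cdot x_i)(\psi),\\ \phi(\rho(\psi)_{00}-\varepsilon(\psi))&=(\phi\alpha_{00})(\psi)+\textstyle\sum_l(x_l\cdot y_l)(\psi).\end{aligned}$$
Taking $\psi=\partial b_j$ and $\psi=\omega_c$ gives statement 3 and shows $y_l\in\mathring Z^{-k}$. Taking $\psi=\Omega$ gives statement 2, because cochains vanish on $\Omega$ and $\rho(\Omega)$ is upper triangular.

For statement 1, take a window on two copies. Pull it back to a window $S$ by the map sending $1,\dots,h$ to $1$. Choose vectors over $W$ as follows:

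* $\mathbf v$ is a row vector on copy $l$, killed by the submatrix of $\varepsilon(\Delta_j)$ on $S_l$;
* $\mathbf v'$ is a column vector on copy $0$, killed by the submatrix of $\varepsilon(\Delta_j)$ on $S_0$.

Both $\mathbf vD[S]$ and $D[S]\mathbf v'$ vanish modulo $J$. By (4), $\mathbf vD[S]\mathbf v'\in J^2$. Applying $\phi$ gives $\mathbf v\,y_l(\Delta_j)\,\mathbf v'=0$ over $\mathbb F$. Since $\varepsilon$ has a type over $W$, all kernel vectors over $\mathbb F$ are reductions of such vectors. So $y_l$ induces zero on homology, and $y_l\in U^-$.

For statement 4, insert a copy $*$ between $0$ and $1$, and form the direct sum of $\rho$ with $\varepsilon$ on that copy. By Lemma 5, we can change its off-diagonal entries in column $*$ to get a flagged representation $\hat\rho$ over $\mathcal O$ that reduces to $\rho_{(x_*,\mathbf x)}$. By triangularity, $\hat\rho(\Omega)_{l*}=0$.

Expand this entry in paths. The one-step paths sum to zero by Lemma 1. No step starts at $*$, so every longer path has its first step in $J$. Its contribution lies in $\mathfrak mJ$ unless the path is $l\to0\to*$. Applying $\phi$ gives $\langle y_l,x_*\rangle=0$. ∎

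**Lemma 9.** *If $x\in Z^k(\mathbb F)\setminus U^+$, then $\langle y,x\rangle\ne0$ for some $y\in U^-$. Consequently, the annihilator in $U^-$ of a subspace $V\subset Z^k(\mathbb F)$ has dimension at most $a^++a^--\dim V$.*

*Proof.* Take $h=1$ and $\mathbf x=(x)$. The type $\pi$ is not split, so it has only one block by Lemma 2. Thus $\Gamma_\pi$ is connected, and some switch $e$ joins an eye ending on copy $0$ to an eye ending on copy $1$. By Proposition 3(3),
$$\theta=\prod_c\rho(\omega_c)_{11}^{\sigma_c}$$
is a signed monomial in which $u_e$ has exponent $\pm1$.

The derivation $u_e\,\partial/\partial u_e$, followed by reduction modulo $\mathfrak m$, defines an element $\phi\in\mathcal N$. By Lemma 8(2), $\langle y_1,x\rangle$ is the corresponding logarithmic derivative of $\theta$, which is $\pm1$. By Lemma 8(1), $y_1\in U^-$.

It follows that the pairing $U^-\times V\to\mathbb F$ has rank at least $\dim V-a^+$, which gives the second assertion. ∎

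## 6. Degree zero

**Proposition 10.** *$\dim Z^0(\mathbb F)=z$ and $\dim\mathring Z^0(\mathbb F)=z-(m-1)$.*

*Proof.* Take $k=0$ and $h=1$. By (8) and Lemma 6, $a^++a^-=2z-(m-1)$. Over $K$ we have $a^+\le z$ and $a^-\le z-(m-1)$. Hence $a^+=z$, and $Z^0=U^+$ over every extension field of $K$. By (6), it suffices to prove that $Z^0=U^+$ over $\mathbb F$.

For a window $L$ on a single copy, write $x^L:H(L)\to H(L)$ for the map induced by a cocycle $x$. Let $S$ be a window on two copies and put $L=S_0\cap S_1$. By convexity, $L$ gives a quotient complex of $S_0$ and a subcomplex of $S_1$, and the $S_0\times S_1$ submatrix of $x(\Delta_j)$ is supported on $L\times L$. Therefore
$$x^{S_0,S_1}\text{ factors through }x^{S_0\cap S_1}.\tag{10}$$
Since $L\times\{0,1\}$ is also a window, $x\in U^+$ exactly when all the maps $x^L$ vanish.

Suppose $Z^0(\mathbb F)\ne U^+$. Put the single-copy windows in a linear order of weakly increasing size. Choose $x\notin U^+$ so that the first window $L_*$ with $x^{L_*}\ne0$ comes as late as possible. Then
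$$\text{a cocycle that induces zero on all }L\le L_*\text{ lies in }U^+.\tag{11}$$
We check the hypothesis of Lemma 7 for $x$.

*The bound on $\mathcal X$.* Let $V$ be the space of cocycles inducing zero on all $L<L_*$. By (7), $\mathcal X\subset V$. Let $p$ be a minimal and $q$ a maximal element of $L_*$.

For $x'\in V$, the map $x'^{L_*}$ kills the image of $H(L_*\setminus p)$, which has codimension at most one. It takes values in the kernel of $H(L_*)\to H(L_*\setminus q)$, which has dimension at most one. So these maps span a space of dimension at most one. By (11),
$$\dim_x\mathcal X\le\dim V\le a^++1.$$

*The bound on $\mathcal N$.* Let $\phi\in\mathcal N$ have $y_1=0$. We show that the cocycles $\phi\alpha_{00}$ and $\phi\alpha_{11}$ lie in $U^+$.

Let $L\le L_*$ be nonempty, with a minimal element $p$. Put $S=(L\times\{0,1\})\setminus\{(p,0)\}$. By (10), $x^{S_0,S_1}=0$. So the universal matrix $D[S]$ has constant rank $r+r'$, where $r$ and $r'$ are the ranks of $\varepsilon(\Delta_j)$ on $S_0$ and on $S_1=L$.

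Work modulo the ideal generated by the values of $\eta_1$, on which $\phi$ vanishes. Then $D[S]$ is block triangular. Its block on $S_0$ has a unit minor of size $r$. Hence all minors of size $r'+1$ of its block $A$ on $S_1$ vanish. Since $A$ has a unit minor of size $r'$, it has constant rank.

Apply (4) to $A$ and to left and right kernel vectors of $\varepsilon(\Delta_j)$ on $L$, as in the proof of Lemma 8(1). This gives $(\phi\alpha_{11})^L=0$. The same argument with $S=(L\times\{0,1\})\setminus\{(q,1)\}$, for $q$ maximal in $L$, gives $(\phi\alpha_{00})^L=0$. By (11), both cocycles lie in $U^+$. Together with Lemma 8(1), this yields
$$\dim\mathcal N\le a^-+2a^+=a^-+2z.$$

The type $\pi$ of $\rho_x$ has one block, so (9) gives
$$\dim\pi\ge2z+a^++a^-+1\ge\dim\mathcal N+\dim_x\mathcal X.$$
Lemma 7 produces a cocycle of non-split type over $\operatorname{Frac}R'\supset K$. This contradicts the first paragraph. ∎

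## 7. Nonzero degrees

**Proposition 11.** *For $k\ne0$, $\dim Z^k(\mathbb F)=\dim Z^k(K)$.*

*Proof.* Put $Z=Z^k(\mathbb F)$ and $h=\dim Z$. By semicontinuity, it suffices to show $\dim Z^k(K)\ge h$. We may assume $h\geq1$.

A basis $\mathbf x$ of $Z$ determines a complete flag $\Phi_l=\operatorname{span}(x_1,\dots,x_l)$. An upper triangular change of basis conjugates $\rho_{\mathbf x}$ by an upper triangular matrix. So the ranks of the windows of $\rho_{\mathbf x}$ are functions on the flag variety of $Z$. They are lower semicontinuous.

Let $Y_0$ be the closed set where the sum of these ranks over all windows is minimal. On $Y_0$ each rank is locally constant, since each is lower semicontinuous and their sum is constant. Let $Y$ be a connected component of $Y_0$, with its reduced structure. It is projective, and the type $\pi$ is constant on it.

Fix a basis $\mathbf x$ with flag in $Y$. Let $I\subset\{1,\dots,h\}$ be the set of copies outside the block of $0$.

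**Step 1. For $l\ge1$ with $l\notin I$, the line bundle $\Phi_l/\Phi_{l-1}$ is trivial on $Y$.**

Consider the variety of bases with flag in $Y$. By Proposition 3(2), the variables $u_e,v_f$ are regular functions on it. So the Bruhat numbers are nowhere vanishing regular functions.

Multiply Bruhat numbers or their inverses along a chain of pairs joining copy $0$ to copy $l$. This gives an invertible function $f_l$ with $f_l(\mathbf x'g)=g_{ll}f_l(\mathbf x')$ for upper triangular $g$. Then $x'_l/f_l(\mathbf x')$ defines a nowhere vanishing section of $\Phi_l/\Phi_{l-1}$.

**Step 2. If two windows $S,S'\subset\mathcal P_j$ have $S_l=S'_l$ for all copies $l\notin I$, then $Q_S(\mathbf x)=Q_{S'}(\mathbf x)$.**

In every slice, the copies in $I$ span a subcomplex and form a union of pairs. By Lemma 2, replacing $x_i$ by $0$ for all $i\in I$ does not change the type. By (7), $Q_S(\mathbf x)$ is therefore the intersection of the kernels with $l\notin I$ alone.

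**Step 3. $I=\{1,\dots,\kappa\}$ for some $0\le\kappa\le h$.**

Otherwise there is $l\ge1$ with $l\notin I$ and $l+1\in I$. Given a window $S$, let $S'$ be its pullback by the map that sends $l+1$ to $l$ and fixes the other copies. By Step 2,
$$Q_S(\mathbf x)=Q_{S'}(\mathbf x)\subset\ker x_{l+1}^{S_0,S_l}.$$
So replacing $x_l$ by $x_l+\lambda x_{l+1}$ shrinks no $Q_S$, and hence increases no rank. All these flags lie in $Y_0$, by minimality. Their closure is a projective line contained in $Y$. On that line $\Phi_l/\Phi_{l-1}$ has degree $-1$, contradicting Step 1.

**Step 4. The bound on $\mathcal X$.**

For $l\ge\kappa$, Steps 1 and 3 show that $\det(Z/\Phi_l)$ is trivial on $Y$. The Plücker coordinates of $\Phi_l$ are sections of this bundle, and $Y$ is connected, reduced and projective. So $\Phi_l$ is constant on $Y$.

Any $\mathbf x'\in\mathcal X$ near $\mathbf x$ is a basis with flag in $Y$. It therefore satisfies $x'_l\in\Phi_{\max(\kappa,l)}$ for all $l$. Hence
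$$\dim_{\mathbf x}\mathcal X\le\sum_{l=1}^h\max(\kappa,l).\tag{12}$$

**Step 5. The bound on $\mathcal N$.**

Let $1\le i\le\kappa$, and let $\hat S$ be a window on the copies $0,*,1,\dots,h$. Let $S$ be its restriction to $0,1,\dots,h$. Let $S'$ be its pullback by the weakly increasing map that sends $1,\dots,\kappa$ to $*$ and fixes the other copies. By Step 2,
$$Q_S(\mathbf x)=Q_{S'}(\mathbf x)\subset\ker x_i^{\hat S_0,\hat S_*}.$$
By (7), $\rho_{(x_i,\mathbf x)}$ and $\rho_{(0,\mathbf x)}$ have the same type.

Now let $\phi\in\mathcal N$. By Lemma 8(1), (2) and (4), the cochain $y_l$ lies in $U^-$ and annihilates $\Phi_{\max(\kappa,l-1)}$. Lemma 9 bounds the dimension of the space of possible $y_l$. On the subspace of $\mathcal N$ where all $y_l$ vanish, Lemma 8(3) and Proposition 10 bound the $1+h^2$ cochains $\phi\alpha$. Therefore
$$\dim\mathcal N\le\sum_{l=1}^h\big(a^++a^--\max(\kappa,l-1)\big)+(1+h^2)z-\tbinom h2(m-1).\tag{13}$$

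**Conclusion.** Adding (12) and (13) gives
$$\dim\mathcal N+\dim_{\mathbf x}\mathcal X\le(1+h^2)z-\tbinom h2(m-1)+h(a^++a^-)+(h-\kappa).$$
Since $\operatorname{bl}(\pi)\le\kappa+1$, the right side is at most $\dim\pi$ by (9). By Lemma 7, the basis $\mathbf x$ lifts to $h$ cocycles over $R'$. They are linearly independent modulo the maximal ideal, hence also over $\operatorname{Frac}R'\supset K$. So $\dim Z^k(K)\ge h$. ∎

## 8. Proofs of the main results

*Proof of Theorems C and A.* Let $\mathfrak p\ne0$ be a prime of $R$. The noetherian local domain $R_{\mathfrak p}$ is dominated by a discrete valuation ring $W$ with algebraically closed residue field. For $R=\mathbb Z$ one can take the Witt vectors of $\overline{\mathbb F}_p$.

By Lemma 6, Propositions 10 and 11, and (3), each map $\partial^\varepsilon:C_{k+1}\to C_k$ has the same rank at $\mathfrak p$ as over $\operatorname{Frac}R$. Since $R$ is reduced, all the cokernels of these maps are projective, and hence so are the images. The module $LCH_k^\varepsilon$ is the kernel of the surjection $C_k/\partial^\varepsilon C_{k+1}\to\partial^\varepsilon C_k$ between projective modules. So it is projective. ∎

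*Proof of Theorem B.* If $F_0=0$, then $M(F,T)_0$ is finite. By Theorem A, realizability then forces $T=0$. This proves necessity in both parts.

For $T=0$, the construction of [BC, §3.4] realizes $M(F,0)$. If $T$ is free over $\mathbb Z/n$ and $F=F'\oplus\mathbb Z[0]$, the same construction with $d=1$ realizes $M(F',T)\oplus\mathbb Z^2[0]=M(F,T)$. ∎

*Proof of Corollary D.* Let $\varepsilon$ be an augmentation over a field with $\ell_0=0$. By Lemma 6, the graph of its ruling is a tree. Root the tree at the eye ending in the cusp with the base point.

In the universal representation, impose $\rho(\omega_c)=-1$ at all other cusps. By Proposition 3(3), working inward from the leaves, this fixes each $u_e$ to be a definite sign. The remaining $\rho(\omega_c)$ is then a sign too, and we send $t$ to its negative. We obtain an augmentation over the polynomial ring $\mathbb Z[v_f]$ that specializes to $\varepsilon$.

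By semicontinuity, its degree zero homology vanishes over the fraction field. By Theorem C, all its specializations to fields have the same Poincaré polynomial. Setting every $v_f=0$ gives such a specialization over any field. ∎
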